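\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{chirka}{Theorem (Chirka)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdy}{\partial D}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\Lau}{\mathcal{L}}
\newcommand{\gr}{\varGamma}

\begin{document}

\title[Hartogs--Chirka extension without the Kontinuit\"atssatz]
{Extension theorems of Hartogs--Chirka type\\ without the Kontinuit\"atssatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrett and Bharali proved an extension theorem for functions holomorphic near
$\gr(F)\cup(\bdy\times D^m)$, where $\gr(F)$ is the graph of a continuous map on the
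closed unit disc whose Fourier modes satisfy a weighted bound. We give a short proof
of their theorem, in every dimension, from Fej\'er's theorem, Cauchy's theorem and the
identity theorem. It uses neither the Kontinuit\"atssatz nor envelopes of holomorphy.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{S:intro}

The subject of this note is a theorem of Barrett and Bharali \cite{BB}, which grew out
of the following result from \cite{Chirka}. Throughout, $D\subset\C$ is the open unit
disc and $\gr(F)$ is the graph of a map $F$.

\begin{chirka}
Suppose that $F:\overline D\to D$ is continuous and that $\Omega\subset\C\times D$ is a
domain containing $\gr(F)\cup(\bdy\times D)$. Then every $f\in\hol(\Omega)$ continues
holomorphically to $D\times D$.
\end{chirka}

Extension can fail when $F$ is allowed to leave $D$ (see \cite[\S4]{BB}), and Rosay
\cite{Rosay} showed that it can fail for maps into $D^m$, $m\geq2$. After earlier work
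of Bharali \cite{Bharali}, Barrett and Bharali found a condition on the Fourier modes
of $F$ that restores extension in both situations. Theorems of this type for
multifunctions were later obtained by Gupta \cite{Gupta}.

The argument in \cite{BB} has four stages. First, $F$ is replaced by a Fej\'er mean,
which is then smoothed in the radial variable in a way that must preserve the
hypothesis near the origin. Second, analytic annuli attached to the new graph are shown
to converge to an analytic disc. Third, the annuli and the disc are lifted to the
envelope of holomorphy by the Kontinuit\"atssatz. Last, the lifted discs are used to
obtain a single-valued function on a classical Hartogs figure. The third stage, for
which \cite{BB} refers to the literature, is substantial. Biswas \cite{Biswas} later
wrote out a suitable Kontinuit\"atssatz, using Thullen's construction of the envelope
and the Cartan--Thullen theorem, and Ivashkovich \cite{Iv2} has proved more general
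versions. We know of no earlier proof of the Barrett--Bharali theorem that avoids such a
principle.

Our purpose is to give a proof in which
\begin{enumerate}
\item[a)] no Kontinuit\"atssatz is needed, because $f$ is never continued along the
annuli and its extension is a single Cauchy integral; and
\item[b)] there is no radial smoothing and no limit of annuli.
\end{enumerate}
For $F\in\cont(\overline D;\C^m)$, $n\in\Z$ and $0<r\leq1$, we write
\[
A_n(r)=(A_{1n}(r),\dots,A_{mn}(r))
:=\frac1{2\pi}\int_{-\pi}^{\pi}F(re^{i\theta})e^{-in\theta}\,d\theta .
\]

\begin{theorem}[Barrett--Bharali]\label{T:main}
Let $m\geq1$, and suppose that $F\in\cont(\overline D;\C^m)$ satisfies
\begin{equation}\label{E:cond}
\sum_{n\in\Z}\frac{|A_{jn}(r)|}{r^n}<1\qquad\text{for } 0<r\leq1,\quad j=1,\dots,m.
\end{equation}
Let $\Omega\subset\C\times\C^m$ be an open set containing $\gr(F)\cup(\bdy\times D^m)$,
and put
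\[
\Omega^+:=\Omega\cap(\{|z|\geq1\}\times D^m).
\]
Then for every $f\in\hol(\Omega)$ there is a holomorphic function $\widetilde f$ on the
open set $(D\times D^m)\cup\Omega^+$ such that $\widetilde f=f$ on $\Omega^+$.
\end{theorem}

The case $m=1$ is the main theorem of \cite{BB}, Theorem~1.1 there, and the case
$m\geq2$ is their Theorem~1.3. Those theorems assert that $f|_{\Omega_2}$ extends to the
polydisc for connected open sets $\Omega_2\subset\Omega^+$ whose closures contain
$\bdy\times D^m$. The function $\widetilde f$ serves for all such sets at once. The
additional assumption $F(\bdy)\subset D^m$ made in \cite{BB} follows from
\eqref{E:cond} at $r=1$.

A few more lines give the remaining result of that paper, \cite[Theorem~1.2]{BB}, which
is stated there for $m=1$.

\begin{theorem}\label{T:pos}
Theorem~\ref{T:main} remains true if \eqref{E:cond} is replaced by the assumptions that
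$F(\bdy)\subset D^m$ and that $A_n\equiv0$ for all $n<0$.
\end{theorem}

The idea is as follows. Consider the graph of a Laurent polynomial $P$ over
$\{r\leq|z|\leq1\}$, and suppose that its boundary lies in $\Omega$. The integral of
$z^kf\,dz$ over that boundary is an analytic function of $r$ and the coefficients of
$P$, regarded as independent variables. It vanishes for thin annuli, and hence for every
annulus that can be reached from a thin one by a continuous deformation with boundary in
$\Omega$. Condition \eqref{E:cond} lets us reach horizontal annuli whose inner circles
bound discs in $\Omega$. For these, the vanishing says that $f(\cdot,w)$ has no negative
Laurent coefficients on $\bdy$.

The annuli and the use of Fej\'er means are taken from \cite{BB}.
Lemma~\ref{L:moments} is the classical Cauchy-integral argument going back to Hartogs
\cite{Hartogs}. It is also a known device to propagate moment conditions through a
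holomorphic family of curves; see, for instance, Brunella \cite[\S3]{Brunella}. In a
similar spirit, Ivashkovich \cite{Iv1} treats the graphs along which a function extends
as an analytic set in a function space. What we add is to view the merely continuous
family of annuli as a path in a finite-dimensional holomorphic family, and to end that
path with a straight segment to a horizontal annulus.

Section~\ref{S:lemmas} contains two lemmas, and the theorems are proved in
\S\ref{S:proofs}. The examples in \S\ref{S:ex}, which the proofs do not use, concern the
sharpness of \eqref{E:cond}.

\section{Preliminary lemmas}\label{S:lemmas}

In this section $\Omega$ is any open subset of $\C\times\C^m$ containing
$\bdy\times D^m$. All circles are oriented counterclockwise. For a fixed integer
$N\geq0$, let $\Lau\cong\C^{m(2N+1)}$ be the space of Laurent polynomials
$P(z)=\sum_{|n|\leq N}c_nz^n$ with $c_n\in\C^m$. Define
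\[
U:=\{(\lambda,P)\in(\C\setminus\{0\})\times\Lau\ :\
(z,P(z))\in\Omega\text{ whenever }|z|=1\text{ or }|z|=|\lambda|\}.
\]
This set is open, since circles are compact. Nothing is required of the graph of $P$
between the two circles.

\begin{lemma}\label{L:cauchy}
Suppose that $(\lambda,P)$ can be joined by a path in $U$ to a point of the form
$(1,Q)$. Then, for every $g\in\hol(\Omega)$,
\[
\int_{|z|=1}g(z,P(z))\,dz=\int_{|z|=|\lambda|}g(z,P(z))\,dz.
\]
\end{lemma}

\begin{proof}
The difference of the two sides is
\[
M(\lambda,P)=\int_{|z|=1}\big[g(z,P(z))-\lambda\,g(\lambda z,P(\lambda z))\big]\,dz .
\]
The integrand is continuous on $\bdy\times U$ and holomorphic in $(\lambda,P)$, so
$M\in\hol(U)$. By compactness there is a $\delta\in(0,1)$ such that $\Omega$ contains
the graph of $P$ over $\{1-\delta\leq|z|\leq1+\delta\}$ for all $P$ near $Q$. Cauchy's
theorem then gives $M=0$ in a neighbourhood of $(1,Q)$. By the identity theorem, $M=0$
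on the component of $U$ containing $(1,Q)$.
\end{proof}

\begin{lemma}\label{L:moments}
Let $f\in\hol(\Omega)$, and suppose that
\begin{equation}\label{E:moments}
\int_{|z|=1}z^kf(z,w)\,dz=0,\qquad k=0,1,2,\dots,
\end{equation}
for all $w$ in a nonempty open subset of $D^m$. Then $f|_{\Omega^+}$ extends
holomorphically to $(D\times D^m)\cup\Omega^+$.
\end{lemma}

\begin{proof}
The integrals are holomorphic in $w\in D^m$, so \eqref{E:moments} holds for all
$w\in D^m$. Put $\widetilde f:=f$ on $\Omega^+$, and
\[
\widetilde f(z,w):=\frac1{2\pi i}\int_{|\zeta|=1}\frac{f(\zeta,w)}{\zeta-z}\,d\zeta
\qquad\text{on }D\times D^m.
\]
Then $\widetilde f$ is holomorphic where $|z|\neq1$. Given an open set $W\Subset D^m$,
choose an annulus $R=\{1-\delta<|z|<1+\delta\}$ with $R\times W\subset\Omega$. For
$w\in W$, the Laurent series of $f(\cdot,w)$ on $R$ has no negative powers, by
\eqref{E:moments}. It is therefore the Taylor series of the Cauchy integral above.
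Hence $\widetilde f=f$ on $R\times W$, and $\widetilde f$ is holomorphic near
$\bdy\times D^m$ as well.
\end{proof}

\section{Proofs of the theorems}\label{S:proofs}

\begin{proof}[{\bf 3.1. The proof of Theorem \ref{T:main}}]
Choose an open ball $B\subset\C^m$ centred at $F(0)$, and then $\rho\in(0,1)$, so that
\begin{equation}\label{E:centre}
\{|z|\leq\rho\}\times B\subset\Omega
\qquad\text{and}\qquad F(z)\in B\ \text{ for }|z|=\rho .
\end{equation}
For $\rho\leq r\leq1$, put
\[
P_r(z):=\sum_{|n|\leq N}\Big(1-\frac{|n|}{N+1}\Big)A_n(r)\Big(\frac zr\Big)^n .
\]
The map $r\mapsto P_r\in\Lau$ is continuous. On the circle $|z|=r$ we have
\[
P_r(z)=\frac1{2\pi}\int_{-\pi}^{\pi}F(ze^{-it})K_N(t)\,dt,
\]
where $K_N$ is the Fej\'er kernel. Recall that $K_N\geq0$, that $K_N$ has mean $1$, and
that $K_N\to0$ uniformly on $\delta\leq|t|\leq\pi$ for each $\delta>0$. Since $F$ is
uniformly continuous, $\max_{|z|=r}|P_r(z)-F(z)|\to0$ as $N\to\infty$, uniformly in $r$.
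As $\gr(F)$ is a compact subset of $\Omega$, we can fix $N$ so that
\begin{equation}\label{E:inner}
(z,P_r(z))\in\Omega\ \text{ for }|z|=r\in[\rho,1],
\qquad P_\rho(z)\in B\ \text{ for }|z|=\rho .
\end{equation}

By \eqref{E:cond} and the triangle inequality,
\begin{equation}\label{E:outer}
P_r(\bdy)\subset D^m\qquad\text{for }\rho\leq r\leq1 .
\end{equation}
The open set $B\cap D^m$ is nonempty: the mean value $A_0(\rho)$ lies in $B$ by
\eqref{E:centre} and in $D^m$ by \eqref{E:cond}. Take any $w\in B\cap D^m$ and regard it
as a constant element of $\Lau$. We join $(1,P_1)$ to $(\rho,w)$ by the two arcs
\[
(r,P_r),\quad 1\geq r\geq\rho,
\qquad\text{and}\qquad
\big(\rho,\,(1-t)P_\rho+tw\big),\quad 0\leq t\leq1 .
\]
The first lies in $U$ by \eqref{E:inner} and \eqref{E:outer}. The second lies in $U$
because, by convexity, $(1-t)P_\rho+tw$ maps $\{|z|=1\}$ into $D^m$ and $\{|z|=\rho\}$
into $B$. Lemma~\ref{L:cauchy}, applied to $g=z^kf$ with $k\geq0$, gives
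\[
\int_{|z|=1}z^kf(z,w)\,dz=\int_{|z|=\rho}z^kf(z,w)\,dz .
\]
The right-hand side is zero, since $f(\cdot,w)$ is holomorphic near $\{|z|\leq\rho\}$ by
\eqref{E:centre}. Lemma~\ref{L:moments} completes the proof.
\end{proof}

\begin{proof}[{\bf 3.2. The proof of Theorem \ref{T:pos}}]
Choose $B$, $\rho$, $N$ and $P_r$ so that \eqref{E:centre} and \eqref{E:inner} hold;
this did not require \eqref{E:cond}. Each $P_r$ now belongs to the subspace
$\Lau^+\subset\Lau$ of ordinary polynomials. Also $P_1(\bdy)\subset D^m$, because the
values of $P_1$ on $\bdy$ are averages of values of $F$ on $\bdy$.

Let $V$ be the open set of those $(\lambda,P)\in(\C\setminus\{0\})\times\Lau^+$ for
which $\Omega$ contains the graph of $P$ over $\{|z|=|\lambda|\}$. Fix $k\geq0$. As in
Lemma~\ref{L:cauchy}, the function
\[
I(\lambda,P):=\int_{|z|=|\lambda|}z^kf(z,P(z))\,dz
\]
is holomorphic on $V$. It vanishes near $(\rho,F(0))$, since there $\Omega$ contains the
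graph of $P$ over the whole disc $\{|z|\leq|\lambda|\}$. Given $w\in D^m$, follow the
segment from $(\rho,F(0))$ to $(\rho,P_\rho)$, then the arc $(r,P_r)$ to $(1,P_1)$, and
then the segment to $(1,w)$. This path lies in $V$, by \eqref{E:inner} and the convexity
of $B$ and $D^m$. The identity theorem gives $I(1,w)=0$, and Lemma~\ref{L:moments}
applies.
\end{proof}

\begin{remark}\label{R:weaker}
Condition \eqref{E:cond} was used only to obtain \eqref{E:outer} and
$A_0(\rho)\in D^m$. It can therefore be replaced by the following weaker assumption:
for each $r\in(0,1]$, the restriction of $F$ to $\{|z|=r\}$ extends to a continuous map
$a_r$ on $\{r\leq|z|\leq1\}$, holomorphic in the interior, with $a_r(\bdy)\subset D^m$.
Indeed, $a_r|_{\bdy}$ then has Fourier coefficients $A_n(r)/r^n$. Its mean value is thus
$A_0(r)$ and its $N$th Fej\'er mean is $P_r|_{\bdy}$, and both lie in $D^m$ by
convexity.
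\end{remark}

\section{Examples}\label{S:ex}

We take $m=1$. Theorem~\ref{T:main} still holds with ``$\leq1$'' in \eqref{E:cond},
since $\gr(tF)\subset\Omega$ for $t<1$ close to $1$. Our first example shows that the
constant can be raised no further. It is modelled on Wermer's disc
\cite[Example~6.1]{HW}, discussed in \cite[\S4]{BB}, which is likewise the graph of
$\chi(|z|)/z$ for a closed curve $\chi$.

\begin{example}
For every $\varepsilon>0$, Theorem~\ref{T:main} becomes false if the bound $1$ in
\eqref{E:cond} is replaced by $1+\varepsilon$, even for smooth $F$ vanishing near $\bdy$.
\end{example}

Let $\chi:[0,\infty)\to\{|c|<1+\varepsilon\}\setminus\{1\}$ be a smooth curve that
equals $0$ outside $(1/3,2/3)$ and winds once around $1$. Put $F(z):=\chi(|z|)/z$, with
$F(0):=0$. The sum in \eqref{E:cond} is $|\chi(r)|<1+\varepsilon$. Define
\[
u(z,w):=\frac{1-zw}{1-\chi(|z|)},\qquad \Omega:=\{\operatorname{Re}u>0\}.
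\]
The open set $\Omega$ contains $\bdy\times D$, and it contains $\gr(F)$, where $u=1$.
Let $s(r)$ be the continuous square root of $1-\chi(r)$ with $s(1)=1$, so that
$s(0)=-1$. With the principal branch of $\sqrt u$, the function $h:=s(|z|)\sqrt u$ is a
continuous square root of the zero-free function $1-zw$ on $\Omega$. It is therefore
holomorphic. Since $h=-1$ on $\{z=0\}$, we have $f:=(1+h)/z\in\hol(\Omega)$. But
$f(z,0)=2/z$ for $|z|\geq1$, so $f|_{\Omega^+}$ has no holomorphic extension to
$(D\times D)\cup\Omega^+$.

\begin{example}
A function to which Remark~\ref{R:weaker} applies, although it satisfies the hypotheses
of neither Theorem~\ref{T:main} nor Theorem~\ref{T:pos}.
\end{example}

Let $q(z):=\frac25(z^{-1}+z^{-2}-z^{-3})$, and let $\chi:[0,1]\to[0,1]$ be continuous,
with $\chi=0$ near $0$ and $\chi(1)=1$. Put $F(z):=\chi(|z|)q(z)$, with $F(0):=0$. This
function has negative modes, and the sum in \eqref{E:cond} equals $6/5$ at $r=1$. On the
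other hand,
\[
|q(e^{i\theta})|=\tfrac25\,|1+2i\sin\theta|\leq\tfrac{2}{\sqrt5}<1,
\]
so the maps $a_r:=\chi(r)q$ meet the requirements of Remark~\ref{R:weaker}.

\end{document}
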